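\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Homeo}{\operatorname{Homeo}_+(\T)}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\per}{\operatorname{per}}

\title{Periodic points of almost every circle homeomorphism\\ and diffeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cG$ be the group of orientation-preserving homeomorphisms of the circle, the group of $C^1$ diffeomorphisms, or the little H\"older group of $C^{1+\alpha}$ diffeomorphisms with $\alpha<1/2$. We show that the elements of $\cG$ with irrational rotation number form a Haar null set, and that almost every element is Morse--Smale (in the topological sense for homeomorphisms). For homeomorphisms this answers a question of Darji, Elekes, Kalina, Kiss and Vidny\'anszky. The proof is quantitative. For each $\beta<1/2$ we construct a random $C^{1+\beta}$ diffeomorphism $\xi$ such that, uniformly over all homeomorphisms $g$, the probability that $\xi\circ g$ has no periodic point of period at most $Q$ decays like a power of $Q$. It follows that for almost every $f\in\cG$ the set of $t$ for which $f+t$ has irrational rotation number has upper box dimension less than one. For almost every homeomorphism this set has Hausdorff dimension zero.
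\end{abstract}

\section{Introduction}

Let $\T=\R/\Z$, let $\Homeo$ be the group of orientation-preserving homeomorphisms of $\T$ with the uniform topology, and let $R_t$ be the rotation by $t$. For $f\in\Homeo$ write $\per(f)$ for the least period of a periodic point of $f$, with $\per(f)=\infty$ if there is none. The latter happens exactly when the rotation number of $f$ is irrational. We call $f$ \emph{topologically Morse--Smale} if its set of periodic points is finite and nonempty, and each of them is attracting from both sides or repelling from both sides. A $C^1$ diffeomorphism is \emph{Morse--Smale} if it has periodic points and all of them are hyperbolic.

Groups of circle maps are not locally compact and have no Haar measure. They do have null sets, in the sense of Christensen \cite{Chr} and of Hunt, Sauer and Yorke \cite{HSY}. A subset of a Polish group $\cG$ is \emph{Haar null} if it is contained in a Borel set $B$ for which there is a random element $\xi$ of $\cG$ with
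\begin{equation}\label{eq:haar}
\Prob[a\xi b\in B]=0\qquad\text{for all } a,b\in\cG .
\end{equation}
These sets form a $\sigma$-ideal; see the survey \cite{EN}. A property holds for \emph{almost every} element of $\cG$ if it fails only on a Haar null set.

Darji, Elekes, Kalina, Kiss and Vidny\'anszky \cite{DEKKV} determined which conjugacy classes of $\Homeo$ are not Haar null. They asked (Question 1.10 of \cite{DEKKV}) whether the homeomorphisms with irrational rotation number form a Haar null set. We show that they do, and that the same is true in groups of diffeomorphisms up to one and a half derivatives.

For $0<\beta<1/2$, call a subgroup $\cG$ of $\Homeo$ \emph{$\beta$-admissible} if it contains all orientation-preserving $C^{1+\beta}$ diffeomorphisms and carries a Polish group topology at least as fine as the uniform one. Examples are $\Homeo$, the group $\Diff^1_+(\T)$, and for $\alpha<\beta$ the little H\"older group, which is the closure of the smooth diffeomorphisms in the $C^{1+\alpha}$ topology.

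\begin{theorem}\label{thm:main}
Let $\cG$ be $\beta$-admissible for some $0<\beta<1/2$. The elements of $\cG$ with irrational rotation number form a Haar null set. Moreover, almost every $f\in\cG$ is topologically Morse--Smale, and if $\cG\subseteq\Diff_+^1(\T)$ then almost every $f\in\cG$ is Morse--Smale.
\end{theorem}

This completes the description of the random circle homeomorphism begun in \cite{DEKKV}.

\begin{corollary}\label{cor:classes}
Almost every element of $\Homeo$ lies in one of countably many conjugacy classes. In particular, the union of all Haar null conjugacy classes is Haar null.
\end{corollary}

Theorem \ref{thm:main} comes from the following estimate. Nothing is assumed about the regularity of $g$, and the constant does not depend on $g$.

\begin{theorem}\label{thm:tail}
Let $0<\beta<1/2$ and $c=(1-2\beta)/50$. There exist a random $C^{1+\beta}$ diffeomorphism $\xi$ of $\T$ and a constant $C$ such that
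\begin{equation}\label{eq:tail}
\Prob[\per(\xi\circ g)>Q]\le CQ^{-c}\qquad\text{for all } g\in\Homeo \text{ and } Q\ge1 .
\end{equation}
\end{theorem}

We have not tried to optimize $c$. The rate of decay also controls the family of rotations of a typical map. Let
\[
I(f)=\{t\in\T:\per(R_t\circ f)=\infty\}
\]
be the set of parameters that are not mode-locked.

\begin{theorem}\label{thm:dim}
If $\cG$ is $\beta$-admissible and $c=(1-2\beta)/50$, then for almost every $f\in\cG$ the upper box dimension of $I(f)$ is at most $2/(2+c)$. For almost every $f\in\Homeo$, the Hausdorff dimension of $I(f)$ is zero.
\end{theorem}

Some restriction on the smoothness is necessary. Extending work of Arnold \cite{Arn}, Herman \cite{Her} proved that $I(f)$ has positive Lebesgue measure for every $C^\infty$ diffeomorphism $f$. By Fubini's theorem, for every random $C^\infty$ diffeomorphism $\xi$ there is then a $t$ with $\Prob[\per(R_t\circ\xi)=\infty]>0$. So Theorem \ref{thm:main} is false in $\Diff_+^\infty(\T)$. We do not prove that the restriction $\beta<1/2$ is optimal.

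Complete mode locking is classical for maps that are smooth apart from a singularity. For families of critical circle maps, \'Swi\k{a}tek \cite{Swi} showed that the irrational parameters have measure zero, and Graczyk and \'Swi\k{a}tek \cite{GS} showed that they have dimension less than one. These results rest on distortion estimates, which are not available for an arbitrary $g$. Specific random circle maps were studied by Downarowicz, Mauldin and Warnock \cite{DMW} and by Triestino \cite{Tri}. Triestino asked whether irrational rotation numbers have positive probability under the Malliavin--Shavgulidze measures. Those measures lie at the borderline $\beta=1/2$, which our estimate does not reach. A Haar null statement differs from a statement about one random map in that it must survive composition with every fixed map, however irregular.

Here is an outline of the paper. Section \ref{sec:rot} collects what we need about rotation numbers and invariant measures. In Section \ref{sec:fam} we study monotone families of homeomorphisms. We show that if the rotation number varies by only $\Delta$ along a family, then the parameters with long period have measure about $\Delta$ at most. The proof represents invariant measures by families of line segments and computes the $L^2$ norm of their overlap, as in C\'ordoba's treatment of the Kakeya maximal function \cite{Cor}. The number of crossings is controlled by the change in rotation number.

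Section \ref{sec::random} contains the proof of Theorem \ref{thm:tail}. The map $\xi$ is a sum of independent layers of bumps, one layer for each dyadic scale $1/N$. We follow one orbit for slightly fewer than $N$ steps. This confines the rotation number to an interval of length about $N^{-2}$, but reveals only a small fraction of the layer at scale $1/N$. The mean of the hidden coefficients is still free, and it acts as a random translation of size about $N^{-3/2-\beta}$ on most of the circle. When $\beta<1/2$ this is much larger than $N^{-2}$, and Section \ref{sec:fam} forces a periodic orbit. Averaging over a single monotone direction in this way is modeled on Wegner's estimate \cite{Weg}.

The remaining results are deduced in Section \ref{sec:haar}. For $\Homeo$ alone there is a much shorter route, through nearly flat maps (Lemma \ref{lem:flat}), and it gives the second part of Theorem \ref{thm:dim}. That route is closed in groups of diffeomorphisms. Two elementary estimates are proved in the appendices.

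Throughout, $|A|$ is the Lebesgue measure of $A$, or its cardinality if $A$ is a set of indices. We identify subsets of $\T$ and measures on $\T$ with their periodic lifts to $\R$. Constants implied by $O(\cdot)$ are absolute in Section \ref{sec:fam} and depend only on $\beta$ in Section \ref{sec::random}.

\section{The rotation number}\label{sec:rot}

We begin with standard facts, for which we refer to Chapter 11 of \cite{KH}. Let $\cH$ be the set of increasing homeomorphisms $F$ of $\R$ with $F(x+1)=F(x)+1$. These are the lifts of the elements of $\Homeo$, and we use for a lift the terms defined for its projection. The rotation number
\[
\rho(F)=\lim_{n\to\infty}F^n(x)/n
\]
is independent of $x$, continuous and nondecreasing in $F$, and satisfies $\rho(F+1)=\rho(F)+1$. If $\rho(F)=p/q$ in lowest terms, then $\per(F)=q$ and every periodic point has period $q$. For any $x\in\R$ and any integers $p$ and $q\geq1$,
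\begin{equation}\label{eq:compare}
F^q(x)\ge x+p\ \Longrightarrow\ \rho(F)\ge p/q,\qquad
F^q(x)\le x+p\ \Longrightarrow\ \rho(F)\le p/q .
\end{equation}

If $\per(F)=\infty$, then $F$ has a unique invariant probability measure $\mu_F$ on $\T$, and it has no atoms. Otherwise let $\mu_F$ be the uniform measure on the orbit of the smallest periodic point in $[0,1)$. The map $F\mapsto\mu_F$ is Borel, and every atom of $\mu_F$ has mass at most $1/\per(F)$.

Fix $a\in\R$. Put $h_F(x)=\mu_F([a,x))$ for $x\ge a$ and $h_F(x)=-\mu_F([x,a))$ for $x<a$. Then $h_F$ is nondecreasing and $h_F(x+1)=h_F(x)+1$. By invariance, $h_F\circ F-h_F$ is constant. Since $h_F(x)-x$ is bounded, iteration identifies the constant:
\begin{equation}\label{eq:semi}
h_F\circ F=h_F+\rho(F).
\end{equation}

\begin{lemma}\label{lem:cross}
If $F,G\in\cH$ and $F\le G$, then
\[
\rho(G)-\rho(F)=\int_\T\mu_F\bigl([x,F^{-1}G(x))\bigr)\,\mu_G(dx).
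\]
\end{lemma}

\begin{proof}
The function $w=h_F\circ G-h_F$ is bounded and periodic. Its averages along the orbits of $G$ are $n^{-1}(h_F(G^n(x))-h_F(x))$, which tend to $\rho(G)$. Hence $\int w\,d\mu_G=\rho(G)$. On the other hand, \eqref{eq:semi} gives $w(x)=\rho(F)+h_F(F^{-1}G(x))-h_F(x)$.
\end{proof}

A \emph{Farey interval of order $P$} is a connected component of the set obtained from $\R$ by deleting the rationals with denominator at most $P$. If its endpoints are $p/q<p'/q'$ in lowest terms, then its length is $1/(qq')$. We call $\min(q,q')$ its \emph{height}. The next lemma is a variant of the Denjoy--Koksma inequality.

\begin{lemma}\label{lem:stable}
Suppose that $F\le G$ and that $\rho(F)$ and $\rho(G)$ lie in the same Farey interval, of height at least $D$. Then $|\mu_F(J)-\mu_G(J)|\le2/D$ for every arc $J=[a,b)$.
\end{lemma}

\begin{proof}
Let the interval be $(p/q,p'/q')$, and define $h_F$ and $h_G$ with base point $a$. The numbers $jp'/q'-i$ with $1\le j\le q'$ and $i\in\Z$ exhaust $\frac1{q'}\Z$. So we can choose $i$ and $j$ with
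\[
h_F(b)+\frac1q<\frac{jp'}{q'}-i\le h_F(b)+\frac1q+\frac1{q'} .
\]
Since $j\rho(F)\ge jp'/q'-1/q$, we have $h_F(F^j(a)-i)=j\rho(F)-i>h_F(b)$. Therefore $b<F^j(a)-i\le G^j(a)-i$, and
\[
h_G(b)\le j\rho(G)-i\le\frac{jp'}{q'}-i\le h_F(b)+\frac2D .
\]
Thus $\mu_G(J)\le\mu_F(J)+2/D$. The same bound for the complementary arc gives the reverse inequality.
\end{proof}

Maps that do have periodic points are easy to handle. For homeomorphisms this case is the subject of \cite{DEKKV}, and we claim no novelty for the next statement.

\begin{proposition}\label{prop:MS}
Let $F\in\cH$. For Lebesgue almost every $t$, either $\per(F+t)=\infty$ or $F+t$ is topologically Morse--Smale. If $F$ is a $C^1$ diffeomorphism, the word ``topologically'' may be omitted.
\end{proposition}

\begin{proof}
Fix $p/q$ and write $F_t=F+t$. For $t\le t'$ we have $F_{t'}^q(x)\geq F_t^q(x)+t'-t$. So there is a unique $T(x)$ with $F^q_{T(x)}(x)=x+p$. The function $T$ is continuous and periodic, and $F_t^q(x)-x-p$ has the sign of $t-T(x)$.

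If $x<y$ and $t=T(x)+y-x$, then $F_t^q(y)\ge F_t^q(x)\ge y+p$, so $T(y)\le t$. Hence $x-T(x)$ is nondecreasing and $T$ has bounded variation on $\T$. By Banach's indicatrix theorem, almost every level set of $T$ is finite. Also, $T$ has only countably many strict local extrema. For almost every $t$, therefore, $F_t^q(x)-x-p$ has finitely many zeros in $\T$ and changes sign at each of them.

If $F$ is a $C^1$ diffeomorphism, then $T$ is $C^1$ by the implicit function theorem. Moreover $T'(x)=0$ exactly when $(F^q_{T(x)})'(x)=1$, so Sard's theorem shows that the zeros are hyperbolic for almost every $t$. Taking the union of the exceptional sets over $p/q$ finishes the proof.
\end{proof}

\section{Monotone families}\label{sec:fam}

\subsection{An $L^2$ estimate}

Let $g\in\cH$, let $S$ be a bounded interval, and let $(\xi_s)_{s\in S}$ be a family in $\cH$ that is continuous and nondecreasing in $s$. Suppose that on some periodic Borel set $V\subseteq\R$ the family moves by translation:
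\begin{equation}\label{eq:transl}
\xi_s(x)=\zeta(x)+s\qquad\text{for all } x\in V,\ s\in S,
\end{equation}
where $\zeta$ does not depend on $s$. Write
\[
F_s=g\circ\xi_s,\qquad\mu_s=\mu_{F_s},\qquad\Delta=\sup_{s\in S}\rho(F_s)-\inf_{s\in S}\rho(F_s).
\]
Let $m_s$ be the measure on $\T$ obtained by restricting $\mu_s$ to $V$ and pushing it forward by $\zeta$.

\begin{proposition}\label{prop:L2}
Let $A\subseteq S$ be a Borel set such that $\per(F_s)\ge Q$ for all $s\in A$. For $\theta\in[0,1]$ define a measure on $\T$ by
\[
\Lambda_\theta(B)=\int_Am_s(B-s\theta)\,ds .
\]
Then there is $\theta\in[\frac13,\frac23]$ such that for every Borel set $B\subseteq\T$,
\begin{equation}\label{eq:L2}
\Lambda_\theta(B)^2\le6\,|B|\,|A|\Bigl(\Delta+\frac1Q\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $s<s'$. We have $F_s^{-1}F_{s'}=\xi_s^{-1}\xi_{s'}$. For $x,z\in V$, the point $z$ lies in $[x,\xi_s^{-1}\xi_{s'}(x))$ if and only if $0\le\zeta(z)-\zeta(x)<s'-s$. Lemma \ref{lem:cross} therefore gives
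\begin{equation}\label{eq:crossing}
\int_\T m_s\bigl([x,x+s'-s)\bigr)\,m_{s'}(dx)\le\rho(F_{s'})-\rho(F_s).
\end{equation}

For $0<\delta<1/4$ let $\phi_\delta=\delta^{-1}1_{[0,\delta]}$ and $k_\delta(x)=\delta^{-1}(1-|x|/\delta)_+$. Thus $k_\delta$ is the convolution of $\phi_\delta$ with its reflection. Expanding the square and using the symmetry between $s$ and $s'$,
\begin{equation}\label{eq:square}
\int_{1/3}^{2/3}\|\phi_\delta*\Lambda_\theta\|_{L^2(\T)}^2\,d\theta
=2\iint_{s,s'\in A,\ s<s'}K(s,s')\,ds\,ds',
\end{equation}
where
\[
K(s,s')=\int_\T\int_\R\int_{1/3}^{2/3}k_\delta\bigl(z-x-(s'-s)\theta\bigr)\,d\theta\,m_s(dz)\,m_{s'}(dx).
\]

Suppose first that $s'-s\ge3\delta$. The integral in $\theta$ is at most $1/(s'-s)$, and it vanishes unless $0<z-x<s'-s$. By \eqref{eq:crossing},
\[
K(s,s')\le\frac{\rho(F_{s'})-\rho(F_s)}{s'-s}.
\]
By Lemma \ref{lem:quot}, these pairs contribute at most $2|A|\Delta$ to \eqref{eq:square}.

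Suppose next that $s'-s<3\delta$. The integral in $\theta$ is at most $1/(3\delta)$, and it vanishes unless $-\delta<z-x<3\delta$. Let $\omega_s(\ell)$ be the supremum of the $m_s$-masses of arcs of length $\ell$. Then $K(s,s')\le\omega_s(4\delta)/(3\delta)$, and these pairs contribute at most $2\int_A\omega_s(4\delta)\,ds$. As $\delta\to0$, $\omega_s(4\delta)$ decreases to the largest atom of $m_s$. This is at most $1/Q$, because $\zeta$ is injective on $V$ modulo one.

The Fourier coefficients of $\phi_\delta$ tend to $1$ as $\delta\to0$. Parseval's identity and Fatou's lemma now give
\[
\int_{1/3}^{2/3}\sum_{k\in\Z}|\widehat\Lambda_\theta(k)|^2\,d\theta\le2|A|\Bigl(\Delta+\frac1Q\Bigr).
\]
So for some $\theta\in[\frac13,\frac23]$ the measure $\Lambda_\theta$ has a density whose squared $L^2$ norm is at most $6|A|(\Delta+1/Q)$. The Cauchy--Schwarz inequality yields \eqref{eq:L2}.
\end{proof}

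Taking $B=\T$ gives the following.

\begin{corollary}\label{cor:measure}
If $\per(F_s)\ge Q$ and $\mu_s(V)\ge\kappa>0$ for all $s$ in a Borel set $A\subseteq S$, then
\[
|A|\le6\kappa^{-2}\Bigl(\Delta+\frac1Q\Bigr).
\]
\end{corollary}

For smooth diffeomorphisms, related lower bounds on the growth of the rotation number are due to Tsujii \cite{Tsu} and Matsumoto \cite{Mat}.

\subsection{Exceptional parameters}

In this subsection $g,\zeta\in\cH$ and $F_t=g\circ(\zeta+t)$ for $t\in\R$, so that \eqref{eq:transl} holds with $V=\R$. Since $F_{t+1}=F_t+1$, the sets of parameters considered below are periodic, and we regard them as subsets of $\T$. The preimage of a Farey interval under $t\mapsto\rho(F_t)$ is a bounded open interval.

We show that among parameters with long period, two kinds of degenerate behavior are rare.

\begin{lemma}\label{lem:height}
Let $D\ge1$ and $1\le P<Q$. The set of $t\in\T$ such that $\per(F_t)\ge Q$ and $\rho(F_t)$ lies in a Farey interval of order $P$ and height less than $D$ has measure $O(D/P+D^2/Q)$.
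\end{lemma}

\begin{proof}
Modulo one there are at most $2D^2$ such Farey intervals, of total length at most $4D/P$ (Lemma \ref{lem:farey}). Apply Corollary \ref{cor:measure} with $\kappa=1$ to the preimage of each of them, and sum.
\end{proof}

Let $N\ge4$ and $1\le M\le N$ be integers. We say that $F\in\cH$ is \emph{$(M,N)$-concentrated} if $\mu_F(W)>1/2$ for some set $W$ that is a union of at most $M$ of the arcs
\begin{equation}\label{eq:arcs}
\Bigl[\frac{k-1}N,\frac{k+2}N\Bigr),\qquad k\in\Z/N\Z .
\end{equation}

\begin{lemma}\label{lem:conc}
Suppose that $\zeta$ is $2$-Lipschitz. The set of $t\in\T$ such that $\per(F_t)\ge N^5$ and $F_t$ is $(M,N)$-concentrated has measure $O(M/N)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:height} with $P=N^2$, $D=8N$ and $Q=N^5$, we may discard a set of measure $O(1/N)$ and assume that $\rho(F_t)$ lies in a Farey interval of order $N^2$ and height at least $8N$. Modulo one there are at most $N^4$ of these intervals. Cut their preimages into intervals $S$ of length at most $1/N$. This can be done with at most $N^4+N$ pieces. If $\Delta_S$ is the increase of $\rho(F_t)$ over $S$, then $\sum_S\Delta_S\le1$.

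Fix a piece $S$, and let $A$ be the set of $t\in S$ having the two properties in the statement. Suppose that $A$ contains a point $t_0$. Choose a union $W$ of at most $M$ arcs \eqref{eq:arcs} with $\mu_{t_0}(W)>1/2$. It is also a disjoint union of at most $M$ half-open arcs, so Lemma \ref{lem:stable} gives
\[
\mu_t(W)\ge\frac12-\frac{2M}{8N}\ge\frac14\qquad\text{for all } t\in S .
\]
Take $\theta$ as in Proposition \ref{prop:L2} and let $B=\zeta(W)+\theta S$. Then $\Lambda_\theta(B)\ge|A|/4$, while $|B|\le7M/N$. By \eqref{eq:L2},
\[
|A|=O\Bigl(\frac MN\bigl(\Delta_S+N^{-5}\bigr)\Bigr).
\]
Summing over the pieces proves the lemma.
\end{proof}

\section{A random diffeomorphism}\label{sec::random}

\subsection{The construction}

Fix $0<\beta<1/2$. Fix also a smooth function $\psi\ge0$ that vanishes outside $(-1,1)$ and satisfies $\sum_{j\in\Z}\psi(x-j)=1$. For $n\ge2$ and $k\in\Z/2^n\Z$ let
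\[
\psi_{n,k}(x)=\sum_{j\equiv k\ (\mathrm{mod}\ 2^n)}\psi(2^nx-j).
\]
For each $n$, these functions form a partition of unity on $\T$.

Let $Y_{n,k}$ be independent standard Gaussian variables, and let $\tau$ be uniform on $[0,1]$ and independent of them. Put
\[
X_{n,k}=\max\{-1,\min\{1,Y_{n,k}/n\}\}
\]
and
\begin{equation}\label{eq:xi}
\xi(x)=x+\tau+\varepsilon\sum_{n\ge2}2^{-(1+\beta)n}\sum_kX_{n,k}\psi_{n,k}(x).
\end{equation}
The $n$th term of the series has first derivative $O(2^{-\beta n})$ and second derivative $O(2^{(1-\beta)n})$. Hence $\xi$ is of class $C^{1+\beta}$. We choose $\varepsilon=\varepsilon(\beta)>0$ so small that $|\xi'-1|\le1/2$ for all values of the $Y_{n,k}$. Then $\xi\in\cH$, and its projection to $\T$ is the random diffeomorphism of Theorem \ref{thm:tail}.

\subsection{Proof of the tail bound}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Fix $g\in\cH$ and let $F=g\circ\xi$, which is conjugate to $\xi\circ g$. For a large integer $n$ set
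\[
N=2^n,\qquad\gamma=\frac{1-2\beta}{10},\qquad u=N^{-\gamma},\qquad M=\lfloor uN\rfloor .
\]
We will show that
\begin{equation}\label{eq:goal}
\Prob[\per(F)\ge N^5]=O(u).
\end{equation}
Since $c=\gamma/5$, this implies \eqref{eq:tail}: given $Q$, take $N^5\le Q<32N^5$.

\smallskip
\emph{Step 1: removing the exceptional cases.} Call a map in $\cH$ \emph{regular} if
\begin{itemize}
\item[(i)] its period is at least $N^5$;
\item[(ii)] the Farey interval of order $M$ containing its rotation number has height at least $uM$;
\item[(iii)] it is not $(M,N)$-concentrated.
\end{itemize}
Given the Gaussian variables, $F=g\circ(\zeta+\tau)$ with a fixed $2$-Lipschitz map $\zeta\in\cH$. By Lemmas \ref{lem:height} and \ref{lem:conc}, the probability that $F$ satisfies (i) but is not regular is
\[
O(u+u^2M^2N^{-5}+M/N)=O(u).
\]
Also,
\[
\Prob\bigl[\max_k|Y_{n,k}|>n\bigr]\le2Ne^{-n^2/2}=O(u).
\]
So it suffices to prove that the event
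\[
\mathcal E=\bigl\{F\text{ is regular and }\max_k|Y_{n,k}|\le n\bigr\}
\]
has probability $O(u)$.

\smallskip
\emph{Step 2: revealing one orbit.} Condition on $\tau$ and on all $Y_{m,k}$ with $m\neq n$. Let $x_j=F^j(0)$ and $k_j=\lfloor Nx_j\rfloor$. The value $\xi(x_j)$ depends on the $n$th layer only through the two variables with indices $k_j$ and $k_j+1$ modulo $N$. Let $\cR$ be the set of these indices for $0\le j<M$. Then $|\cR|\le2M\le N/2$ for large $n$.

If we alter the variables $Y_{n,k}$ with $k\notin\cR$, then by induction on $j$ the points $x_0,\dots,x_M$ do not change, and neither does $\cR$. So for each fixed set $R$, the event $\{\cR=R\}$ is determined by $(Y_{n,k})_{k\in R}$. It follows that, conditionally on $\cR$ and $(Y_{n,k})_{k\in\cR}$, the variables $(Y_{n,k})_{k\notin\cR}$ are still independent standard Gaussians.

Let $\bar Y$ be their mean, and condition further on the differences $Y_{n,k}-\bar Y$ for $k\notin\cR$. These are independent of $\bar Y$. Hence $\bar Y$ remains a centered Gaussian variable, with variance $1/(N-|\cR|)\geq 1/N$. The only randomness left is
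\[
s=\varepsilon n^{-1}N^{-1-\beta}\,\bar Y,
\]
whose conditional density is at most
\begin{equation}\label{eq:density}
\varepsilon^{-1}nN^{3/2+\beta}.
\end{equation}
Write $\xi_s$ and $F_s=g\circ\xi_s$ for the maps that correspond to the value $s$. All the maps $F_s$ share the orbit segment $x_0,\dots,x_M$.

\smallskip
\emph{Step 3: averaging over $s$.} Let $S$ be the set of $s$ for which $|Y_{n,k}|\le n$ for all $k\notin\cR$. It is a compact interval, possibly empty. For $s,s'\in S$, formula \eqref{eq:xi} gives
\[
\xi_{s'}-\xi_s=(s'-s)\sum_{k\notin\cR}\psi_{n,k}.
\]
The sum is nonnegative. It equals $1$ on the complement $V$ of
\[
W=\bigcup_{0\le j<M}\Bigl[\frac{k_j-1}N,\frac{k_j+2}N\Bigr)\subseteq\T .
\]
Thus $(\xi_s)_{s\in S}$ is a continuous nondecreasing family that satisfies \eqref{eq:transl}.

Let $A$ be the set of $s\in S$ for which $F_s$ is regular. The event $\mathcal E$ implies $s\in A$. Suppose that $A$ contains a point $s_0$, and let $(p/q,p'/q')$ be the Farey interval of order $M$ that contains $\rho(F_{s_0})$. Since $q,q'\le M$, \eqref{eq:compare} applied to $F_{s_0}$ shows that $x_q>p$ and $x_{q'}<p'$. Applying \eqref{eq:compare} again, now to $F_s$, we get
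\[
p/q\le\rho(F_s)\le p'/q'\qquad\text{for every } s\in S .
\]
By (ii) and Lemma \ref{lem:farey}, the increase of the rotation number over $S$ is therefore $\Delta\le2/(uM^2)$. By (iii), $\mu_s(V)\ge1/2$ for every $s\in A$. Corollary \ref{cor:measure} gives
\[
|A|\le24\Bigl(\frac2{uM^2}+N^{-5}\Bigr)=O(u^{-3}N^{-2}).
\]
We multiply by \eqref{eq:density} and use $N^{\beta-1/2}=u^5$. The conditional probability of $\mathcal E$ is
\[
O(nu^{-3}N^{\beta-1/2})=O(nu^2)=O(u),
\]
uniformly in the conditioning and in $g$. This proves \eqref{eq:goal}.
\end{proof}

\section{Haar null sets}\label{sec:haar}

Let $\cG$ be $\beta$-admissible. By the Lusin--Suslin theorem (Theorem 15.1 of \cite{Kec}), $\cG$ is a Borel subset of $\Homeo$, and its own topology and the uniform topology give it the same Borel sets. So the map $\xi$ of \eqref{eq:xi} defines a random element of $\cG$, and we may use it in \eqref{eq:haar}.

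\subsection{Periodic points}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first check that the sets in question are Borel. The set $\{f:\per(f)>Q\}$ is open, so $\{f:\per(f)=\infty\}$ is a $G_\delta$. The Morse--Smale diffeomorphisms form an open subset of $\Diff^1_+(\T)$. A lift $F$ is topologically Morse--Smale exactly when, for some $p/q$, the function $F^q(x)-x-p$ has two properties. Its zero set in $\T$ is finite and nonempty, and on each closed interval with rational endpoints at which it is nonzero, neither its maximum nor its minimum is zero. These are Borel conditions.

Let $a,b\in\cG$. The map $a\xi b$ is conjugate in $\cG$ to $\xi ba$. By Theorem \ref{thm:tail} with $g=ba$, it almost surely has a periodic point. This proves the first assertion.

Next, given the Gaussian variables, a lift of $\xi ba$ has the form $F+\tau$ with $F$ fixed and $\tau$ uniform. By Proposition \ref{prop:MS}, $\xi ba$ is almost surely topologically Morse--Smale, and it is almost surely Morse--Smale if $\cG\subseteq\Diff^1_+(\T)$. Each property is preserved by conjugation in the relevant group.
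\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:classes}]
Two topologically Morse--Smale homeomorphisms with the same rotation number and the same number of periodic orbits are conjugate. To see this, match their periodic points in cyclic order, attracting points with attracting points, and extend the matching using fundamental domains in the complementary arcs. So there are countably many such classes, and by Theorem \ref{thm:main} the complement of their union is Haar null. The union of all Haar null classes is contained in this complement together with countably many Haar null classes.
\end{proof}

\subsection{The dimension of the irrational parameters}

In $\Homeo$ we can replace \eqref{eq:xi} by a two-parameter family, which gives much faster decay along a subsequence.

\begin{lemma}\label{lem:flat}
There are $\zeta\in\Homeo$ and an infinite set $\mathcal N$ of positive integers with the following property. If $s$ and $t$ are independent and uniform on $\T$ and $\eta=R_s\circ\zeta\circ R_t$, then
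\[
\Prob[\per(\eta\circ g)>N]\le2Ne^{-N}\qquad\text{for all } g\in\Homeo\text{ and } N\in\mathcal N .
\]
\end{lemma}

\begin{proof}
Call $\zeta$ \emph{$N$-flat} if there are disjoint closed arcs $J_1,\dots,J_N$ whose complement $O$ satisfies $|O|<e^{-N}$ and for which $\sum_i|\zeta(J_i)|<e^{-N}$. This is an open condition. Every $f\in\Homeo$ is the uniform limit of $N$-flat maps as $N\to\infty$: interpolate $f$ at the points $i/N$ by a map that does nearly all of its increase on a very short initial part of each arc $[i/N,(i+1)/N]$. By Baire's theorem, some $\zeta$ is $N$-flat for all $N$ in an infinite set $\mathcal N$.

Fix $N\in\mathcal N$. The map $\eta\circ g$ is conjugate to $f=R_t\circ g\circ R_s\circ\zeta$. Let $K_i=g(\zeta(J_i)+s)$. By Fubini's theorem, $\E|K_i|=|\zeta(J_i)|$. The set $O$ consists of $N$ arcs, so given $s$, the arc $f(J_i)=K_i+t$ meets $O$ with probability at most $|O|+N|K_i|$. Summing over $i$, we find that with probability at least $1-2Ne^{-N}$ none of the arcs $f(J_i)$ meets $O$. On this event $f$ maps each $J_i$ into some $J_j$. Then $f^q(J_i)\subseteq J_i$ for some $i$ and some $1\le q\le N$, and $f^q$ has a fixed point.
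\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
For an integer $Q\ge1$ let
\[
I_Q(f)=\{t\in\T:\per(R_t\circ f)>Q\},\qquad\lambda_Q(f)=|I_Q(f)| .
\]
The function $\lambda_Q$ is Borel. The set $I_Q(f)$ contains $I(f)$. It is a union of at most $Q^2$ arcs, one for each Farey interval of order $Q$ modulo one.

Let $a,b\in\cG$. The map $R_ta\xi b$ is conjugate to $\xi(bR_ta)$. Since the bound in Theorem \ref{thm:tail} is uniform in $g$, we may integrate it over $t$ and obtain
\[
\E\lambda_Q(a\xi b)\le CQ^{-c}.
\]
By Markov's inequality and the Borel--Cantelli lemma, $f=a\xi b$ almost surely satisfies
\begin{equation}\label{eq:lambda}
\lambda_{2^j}(f)\le j^22^{-cj}\qquad\text{for all large } j .
\end{equation}
Hence almost every $f\in\cG$ satisfies \eqref{eq:lambda}. For such an $f$ and large $j$, the set $I(f)$ can be covered by at most $(1+j^2)4^j$ arcs of length $2^{-(2+c)j}$. So its upper box dimension is at most $2/(2+c)$.

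In $\Homeo$, apply the same argument to the map $\eta$ of Lemma \ref{lem:flat}. It shows that almost every $f$ satisfies $\lambda_N(f)\le e^{-N/2}$ for all large $N\in\mathcal N$. Then $I(f)$ is covered by at most $N^2$ arcs of length at most $e^{-N/2}$ for infinitely many $N$, and its Hausdorff dimension is zero.
\end{proof}

\appendix

\section{Farey intervals}

\begin{lemma}\label{lem:farey}
Modulo one there are at most $P^2$ Farey intervals of order $P$. An interval of height $q$ has length at most $2/(Pq)$. For $D\ge1$, the intervals of height less than $D$ number at most $2D^2$ modulo one and have total length at most $4D/P$.
\end{lemma}

\begin{proof}
Modulo one there are at most $q$ fractions with denominator $q$, which gives the first assertion. The denominators of the endpoints of a Farey interval satisfy $q+q'>P$, since the mediant of the endpoints lies between them. So the larger denominator exceeds $P/2$, which gives the second assertion. Each fraction is an endpoint of two intervals, so at most $2q$ intervals have height $q$. Their total length is at most $4/P$. Summing over $q<D$ gives the last assertion.
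\end{proof}

\section{Difference quotients of monotone functions}

\begin{lemma}\label{lem:quot}
Let $r$ be a continuous nondecreasing function on an interval $S$, with total increase $\Delta$. For every Borel set $A\subseteq S$ of finite measure,
\[
\iint_{s,s'\in A,\ s<s'}\frac{r(s')-r(s)}{s'-s}\,ds\,ds'\le\Delta|A| .
\]
\end{lemma}

\begin{proof}
Write $r(s')-r(s)=\int1_{\{s<v<s'\}}\,dr(v)$. Fix $v$, and let $a=|A\cap(-\infty,v)|$ and $b=|A\cap(v,\infty)|$. Since $s'-s\ge2\sqrt{(v-s)(s'-v)}$,
\[
\iint_{s,s'\in A,\ s<v<s'}\frac{ds\,ds'}{s'-s}
\le\frac12\int_0^a\frac{dx}{\sqrt x}\int_0^b\frac{dy}{\sqrt y}=2\sqrt{ab}\le|A| .
\]
Integrating against $dr(v)$ proves the lemma.
\end{proof}

\end{document}
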